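\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sHom}{\underline{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Betti tables for matrix factorizations of a general form]{Betti tables for indecomposable matrix factorizations of a general form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to a multiple, the Betti tables of indecomposable graded matrix factorizations of a general form of any degree $d\geq 3$ in any number $n\geq 4$ of variables. The main ingredient is a sharp nonvanishing theorem for stable morphisms between pure matrix factorizations, which holds on every smooth hypersurface.
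\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be algebraically closed of characteristic zero, and let $f\in S=k[x_1,\dots,x_n]$ be a form of degree $d$ defining a smooth hypersurface. Graded matrix factorizations of $f$ present the graded maximal Cohen-Macaulay (MCM) modules over $S/f$ \cite{Eis}, and one would like to know the Betti tables of the indecomposable ones. Pavlov \cite{Pav} found them for a plane cubic, and G\'elinas \cite{Gel} for four points on a line. Both cases are tame, and both proofs rest on a classification of the modules themselves, through sheaves on a curve or weighted projective line of genus one. For $n\geq4$ and $d\geq3$ the category is wild \cite{FPL} and this route is closed. Results in that range have mostly concerned bundles of small rank or particular hypersurfaces, see for instance \cite{CH,MRR}, together with Karroum's theorem that the generators of an indecomposable of given rank lie in a bounded window of degrees (see \cite{DS}).

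In this paper we solve the problem for a general form throughout this range. An exact list of tables would include the minimal size of a matrix factorization, which is the subject of the open conjecture of Buchweitz, Greuel and Schreyer \cite{BGS}. We therefore work up to a multiple, as in Boij-S\"oderberg theory \cite{ES}.

A \emph{degree sequence} is a strictly increasing sequence of integers $\ba=(a_j)_{j\in\Z}$ with $a_{j+2}=a_j+d$. We order degree sequences termwise. Let $\pi(\ba)$ be the table with one generator of degree $a_0$ and one relation of degree $a_1$. By a \emph{table} we mean a sum
\[
\beta=\mu_1\pi(\ba^1)+\dots+\mu_m\pi(\ba^m),\qquad \ba^1<\dots<\ba^m,\quad \mu_t\in\Z_{>0}.
\]
The Betti table of a nonzero reduced matrix factorization has this form in a unique way. The inverse Auslander-Reiten translate acts on degree sequences by
\[
(\tau^{-1}\ba)_j=a_{j+n-1}-n.
\]
We will prove the following (see \ref{necessary}, \ref{sufficient}).

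\begin{thm*}
Let $n\geq4$ and $d\geq3$. There is an integer $N=N(n,d)$ and a dense open set of forms $f$ for which the following conditions on a table $\beta$ are equivalent.
\begin{enumerate}
\item A positive multiple of $\beta$ is the Betti table of an indecomposable graded matrix factorization of $f$.
\item $N\beta$ is the Betti table of an indecomposable graded matrix factorization of $f$.
\item $\ba^{t+1}\leq\tau^{-1}\ba^t$ for $1\leq t<m$.
\end{enumerate}
The implication $(1)\Rightarrow(3)$ holds for every smooth $f$.
\end{thm*}

In terms of the degrees $p_1\leq\dots\leq p_s$ of the generators and $q_1\leq\dots\leq q_s$ of the relations, condition (3) says that for all $i<s$
\[
\begin{array}{lll}
p_{i+1}-p_i\leq\frac{n-1}{2}d-n,\quad& q_{i+1}-q_i\leq\frac{n-1}{2}d-n\quad& (n\text{ odd}),\\[4pt]
p_{i+1}-q_i\leq\frac{n-2}{2}d-n,& q_{i+1}-p_i\leq\frac{n}{2}d-n& (n\text{ even}).
\end{array}
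\]
The multiplicities $\mu_t$ play no role. This is quite unlike the tame cases, where only finitely many shapes occur up to translation.

Necessity comes from Serre duality. The difficulty is to fill every gap that duality allows, using only the degree sequences on its two sides. Set $(\nu\ba)_j=a_{j+1}-1$, and call a factorization \emph{pure of type $\ba$} if its table is a multiple of $\pi(\ba)$. We will use the following result (see \ref{nonvanishing}).

\begin{thm*}
Let $f$ be any smooth form with $n,d\geq2$. There are pure matrix factorizations $U_\ba$, one of each type, such that
\[
\sHom(U_\bb,U_\ba)\neq0\quad\Longleftrightarrow\quad \ba\leq\bb\leq\nu^n\ba.
\]
Outside of this range there is no nonzero stable morphism between any two pure factorizations of these types.
\end{thm*}

The $U_\ba$ come from the generalized Clifford algebra of a Waring decomposition of $f$, a construction going back to Childs \cite{Chi} and Backelin-Herzog \cite{BH}. The second theorem is an analogue for hypersurfaces of the theorem of Berkesch, Erman, Kummini and Sam \cite{BEKS}, who describe the Boij-S\"oderberg order over $S$ by nonzero maps between modules with pure resolutions. It is also close in spirit to the nonvanishing theorem for syzygies of Ein and Lazarsfeld \cite{EL}. Our proof was suggested by the monomial cycles of \cite{EEL}, and it detects classes by the supertrace in local cohomology, as in \cite{Mur}.

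The genericity of $f$ is only used to show that the $U_\ba$ have scalar endomorphisms and enough self-extensions. We do not prove $(3)\Rightarrow(1)$ for every smooth form, although we do show that the bound in (3) is sharp for all of them (Corollary \ref{pairs}). Our value of $N$ is explicit, but we make no attempt to optimize it.

\section{Background and setup}
From now on $f$ is a smooth form with $n,d\geq2$, and $\zeta\in k$ is a primitive $d$-th root of unity. The grade shift is $M(i)_p=M_{p+i}$.

\subsection*{Matrix factorizations}
We write a graded matrix factorization $X$ as a sequence of finitely generated graded free $S$-modules and maps of degree zero
\[
\cdots\leftarrow X_{j}\xleftarrow{\partial_j}X_{j+1}\leftarrow\cdots,\qquad X_{j+2}=X_j(-d),\quad \partial_{j+2}=\partial_j,\quad \partial^2=f.
\]
Morphisms are periodic families of maps of degree zero commuting with $\partial$, and $\sHom$ denotes morphisms up to homotopy. All factorizations will be \emph{reduced}, meaning that the entries of $\partial$ lie in $S_{\geq1}$. The indecomposable ones correspond to the indecomposable nonfree graded MCM modules \cite{Eis}. Since $\partial$ is injective,
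\begin{equation}\label{component}
\text{a morphism with one zero component is zero.}
\end{equation}

The suspension $X[1]$ has terms $X_{j-1}$ and differential $-\partial$, so that $[2]=(d)$. We put $\Ext^i(X,Y)=\sHom(X,Y[i])$. A morphism $\xi:X\to Y[1]$ defines an extension of $X$ by $Y$ with differential $\left(\begin{smallmatrix}\partial&\xi\\0&\partial\end{smallmatrix}\right)$. It splits if and only if $\xi=0$ in $\Ext^1(X,Y)$, and it gives a triangle in the homotopy category. Set
\[
\nu X=X[-1](1).
\]
The Serre functor of the homotopy category is $(d-n)[n-2]=\nu^{-n}$. This is Auslander-Reiten duality, see \cite{AR} or \cite[Proposition 2.1]{Gel}. Thus
\begin{equation}\label{serre}
\sHom(X,Y)^*\cong\sHom(\nu^nY,X),\qquad \tau^{-1}=\nu^n[1].
\end{equation}

\subsection*{Degree sequences}
Let $a^1_j\leq\dots\leq a^s_j$ be the degrees of the generators of $X_j$. The first $i$ generators of $X_{j+1}$ map injectively into the span of the generators of $X_j$ of degree less than $a^i_{j+1}$, so $a^i_j<a^i_{j+1}$. Hence the $\ba^i=(a^i_j)_j$ are degree sequences with $\ba^1\leq\dots\leq\ba^s$. Collecting equal terms gives the expression of the Betti table used in the introduction.

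The functors $[1]$, $\nu$, $\tau^{-1}$ act on the types of pure factorizations by $\ba[1]_j=a_{j-1}$ and by the formulas of the introduction. The operation $\nu$ is an automorphism of the poset of degree sequences, and $\ba\leq\nu\ba$. The termwise maximum of two degree sequences is again one.

Let $Z$ be a matrix of linear forms acting on $W\otimes S$, with $Z^d=f$. It defines a pure factorization $U_\ba(Z)$ of each type, by
\[
U_\ba(Z)_j=W\otimes S(-a_j),\qquad \partial_j=Z^{e_j},\qquad e_j=a_{j+1}-a_j.
\]
Rescaling the terms gives isomorphisms
\[
U_\ba(\zeta Z)\cong U_\ba(Z),\qquad U_\ba(Z)[1]\cong U_{\ba[1]}(Z),\qquad \nu U_\ba(Z)\cong U_{\nu\ba}(Z).
\]

\subsection*{Generalized Clifford algebras}
Let $\T_M$ be the algebra on generators $\Gamma_1,\dots,\Gamma_M$ with relations
\[
\Gamma_i^d=1,\qquad \Gamma_i\Gamma_j=\zeta\,\Gamma_j\Gamma_i\quad(i<j).
\]
It is a twisted group algebra of $(\Z/d)^M$, hence semisimple, with a basis of $d^M$ monomials. By the $q$-binomial theorem, $(\sum y_i\Gamma_i)^d=\sum y_i^d$ whenever the $y_i$ commute with each other and with $\T_M$.

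\begin{lem}\label{clifford}
Let $M$ be odd and let $V$ be a simple $\T_M$-module.
\begin{enumerate}
\item For any integers $r_1,\dots,r_M$ there are a monomial $g$ and an integer $r$ with $g\Gamma_ig^{-1}=\zeta^{r+r_i}\Gamma_i$ for all $i$.
\item For a suitable scalar $\lambda$, the assignment $\Gamma_i\mapsto\lambda\Gamma_1^{-1}\Gamma_{i+1}$ defines an isomorphism $\T_{M-1}\cong\End_k(V)$. In particular $\dim V=d^{(M-1)/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $M$, conjugation by $\Gamma_j$ multiplies $\Gamma_i$ by $\zeta^{{\rm sgn}(i-j)}$. So the exponent vectors of conjugations by monomials form a subgroup $G\subseteq(\Z/d)^M$ containing all $\epsilon_j+\epsilon_{j+1}$ and $\mathbf 1-\epsilon_1$, where the $\epsilon_j$ are the unit vectors and $\mathbf 1$ is their sum. Thus $G$ and $\mathbf 1$ generate $(\Z/d)^M$, which gives (1). When $M$ is even we have $\mathbf 1\in G$. Then $1$ is the only central monomial, and $\T_M$ is simple.

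Now let $M$ be odd. The elements in (2) satisfy the relations of $\T_{M-1}$ for a suitable $\lambda$, and the resulting map is injective by simplicity. The monomial $\Gamma_1(\Gamma_2^{-1}\Gamma_3)\cdots(\Gamma_{M-1}^{-1}\Gamma_M)$ is central, so it acts on $V$ as a scalar. Hence the image contains $\Gamma_1$, and the map is onto.
\end{proof}

The $d$-th powers of linear forms span $S_d$, so we can write $f=l_1^d+\dots+l_M^d$ with $M$ odd. Given such a decomposition and a simple $\T_M$-module $V$, we define
\[
U_\ba=U_\ba\Big(\sum_i l_i\Gamma_i\Big).
\]
By Lemma \ref{clifford}(1), multiplying the $l_i$ by powers of $\zeta$ does not change the isomorphism class of $U_\ba$.

\section{Morphisms between pure matrix factorizations}
Fix any decomposition of $f$ as above. The goal of this section is the next theorem.

\begin{thm}\label{nonvanishing}
We have $\sHom(U_\bb,U_\ba)\neq0$ if and only if $\ba\leq\bb\leq\nu^n\ba$. Consequently, $\Ext^1(U_\bb,U_\ba)\neq0$ whenever $\ba\leq\bb\leq\tau^{-1}\ba$.
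\end{thm}

The inequalities are necessary for any pure factorizations of these types, by \eqref{component} and \eqref{serre}. The last assertion follows from the first applied to $\ba[1]$.

\medskip
{\bf The proof strategy}. We change the differential of a pure factorization $n$ times, the $p$-th time by a multiple of $x_p$. Each change gives a morphism which lowers the type by $\nu$, and a trace computation shows that the product of these $n$ morphisms is nonzero. We then factor two of them through iterated extensions of $U_\bb$ and of $U_\ba$.

\subsection*{Moves}
Let $\F_\bb$ be the class of iterated extensions of copies of $U_\bb$. Suppose that $X$ and $X'$ are pure of type $\ba$ on the same modules, and that $\partial'-\partial=x\gamma$ for a nonzero linear form $x$. Then $\partial'\gamma+\gamma\partial=0$, so $\gamma$ is a morphism $\nu X\to X'$. We call $X\leadsto X'$ a \emph{move along $x$}. The move is \emph{fine} if, for every $\bb$ with $\ba\leq\bb\leq\nu\ba$, the morphism $\gamma$ factors through an object of $\F_\bb$. Factorizations here are taken before passing to homotopy.

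\begin{lem}\label{compose}
If $X^0\leadsto X^1$ and $X^1\leadsto X^2$ are fine moves along $x$, then so is $X^0\leadsto X^2$.
\end{lem}
\begin{proof}
Write $\partial^i-\partial^{i-1}=x\rho_i\alpha_i$ with $\alpha_i:\nu X^{i-1}\to W_i$, $\rho_i:W_i\to X^i$ and $W_i\in\F_\bb$. Give $W=W_1\oplus W_2$ the differential
\[
\partial_W=\begin{pmatrix}\partial&0\\ x\alpha_2\rho_1&\partial\end{pmatrix}.
\]
This is an extension of $W_1$ by $W_2$, so $W\in\F_\bb$. Put $\alpha=(\alpha_1,\alpha_2)^T$ and $\rho=(\rho_1,\rho_2)$. The identities
\[
x\alpha_2\rho_1\alpha_1+\partial\alpha_2=-\alpha_2\partial^0,\qquad \partial^2\rho_1=\rho_1\partial+x\rho_2\alpha_2\rho_1,
\]
where $\partial^2$ is the differential of $X^2$, show that $\alpha:\nu X^0\to W$ and $\rho:W\to X^2$ are morphisms. Finally $x\rho\alpha=\partial^2-\partial^0$.
\end{proof}

For a tuple of linear forms $m=(m_1,\dots,m_M)$, let
\[
y_i=\begin{pmatrix}l_i&m_i\\0&\zeta l_i\end{pmatrix}
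\]
act on the $i$-th factor of $(k^2)^{\otimes M}$. These matrices commute and $y_i^d=l_i^d$. Hence $Z(m)=\sum y_i\otimes\Gamma_i$ satisfies $Z(m)^d=f$.

\begin{prop}\label{fine}
If every $m_i'-m_i$ is a scalar multiple of $x$, then $U_\ba(Z(m))\leadsto U_\ba(Z(m'))$ is a fine move along $x$.
\end{prop}
\begin{proof}
By Lemma \ref{compose} we may assume that only one $m_i$ changes. On $(k^2)^{\otimes(M-1)}\otimes V\otimes S$ put
\begin{gather*}
u=\sum_{h<i}y_h\otimes\Gamma_h,\qquad v=l_i\Gamma_i,\qquad w=\sum_{h>i}y_h\otimes\Gamma_h,\\
Y_r=\zeta^{-r}u+v+w,\qquad Y'=u+\zeta v+w.
\end{gather*}
All of the $Y_r$ and $Y'$ are $d$-th roots of $f$. The commutation relations give
\begin{equation}\label{braid}
Y_rY_s=Y_{s+1}Y_{r-1},\qquad \Gamma_iY'=\zeta Y_2\Gamma_i.
\end{equation}
Write $[e]=(1-\zeta^e)/(1-\zeta)$. We have $[e]Y_{1-e}+\zeta^eY_2=[e+1]Y_{2-e}$. Multiplying on the left by $Y_2^{e-1}$ and using \eqref{braid}, we get $[e]Y_0Y_1^{e-1}+\zeta^eY_2^e=[e+1]Y_1^e$. By induction on $e$ it follows that
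\[
Z(m)^e=\begin{pmatrix}Y_0&m_i\Gamma_i\\0&Y'\end{pmatrix}^e=\begin{pmatrix}Y_0^e&m_i[e]Y_1^{e-1}\Gamma_i\\0&Y'^e\end{pmatrix}.
\]
So, up to a scalar, the morphism attached to our move is the composite of the projection onto $\nu U_\ba(Y')$, the map
\[
\varepsilon:\nu U_\ba(Y')\to U_\ba(Y_0),\qquad \varepsilon_j=[e_j]Y_1^{e_j-1}\Gamma_i,
\]
and the inclusion of $U_\ba(Y_0)$. It remains to factor $\varepsilon$.

First, $\psi_j=[e_j]\Gamma_i$ defines a morphism $\psi:\nu U_\ba(Y')\to U_{\nu\ba}(Y_2)$. This follows from \eqref{braid} and the identity $-[e_j]\zeta^{e_{j+1}}=[e_{j+1}]$, which holds because $e_j+e_{j+1}=d$.

Next we introduce some notation. For a multiset $I=\{t_1,\dots,t_p\}$ of residues modulo $d$, let $\br I$ be the map from generators of degree $a+p$ to generators of degree $a$ given by
\[
\br I=Y_{t_1-a-1}Y_{t_2-a-2}\cdots Y_{t_p-a-p}.
\]
By \eqref{braid} this does not depend on the ordering of $I$, and composition of such maps corresponds to union of multisets. Write $\br{p,q}$ for the map attached to $\{p+1,\dots,q\}$. With target in degree $a$, we have $Y_r^p=\br{a+r,a+r+p}$.

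Let $\ba\leq\bb\leq\nu\ba$. Put $c_j=a_j+a_{j+1}-b_j$, so that $a_j<c_j\leq a_{j+1}$ and $c_{j+2}=c_j+d$. The integer $r=c_j-b_{j+1}$ does not depend on $j$. The $j$-th differentials of $U_{\nu\ba}(Y_2)$, $U_\bb(Y_r)$ and $U_\ba(Y_0)$ are respectively
\[
\br{a_{j-1}+1,a_j+1},\qquad\br{c_{j-1},c_j},\qquad\br{a_j,a_{j+1}}.
\]
Define
\[
U_{\nu\ba}(Y_2)\xrightarrow{\ \alpha\ }U_\bb(Y_r)\xrightarrow{\ \rho\ }U_\ba(Y_0),\qquad \alpha_j=\br{a_j+1,c_j},\quad \rho_j=\br{c_j,a_{j+1}}.
\]
These maps have the right degrees, and they are morphisms since
\[
\alpha_j\partial_j=\br{a_{j-1}+1,c_j}=\partial_j\alpha_{j+1},\qquad \rho_j\partial_j=\br{c_{j-1},a_{j+1}}=\partial_j\rho_{j+1}.
\]
Moreover $\rho_j\alpha_j=\br{a_j+1,a_{j+1}}=Y_1^{e_j-1}$, so $\varepsilon=\rho\alpha\psi$. Lastly, $Y_r$ is block triangular with diagonal blocks of the form $\sum\zeta^{r_h}l_h\Gamma_h$. Hence $U_\bb(Y_r)\in\F_\bb$.
\end{proof}

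\subsection*{A nonzero product}
Fix a degree sequence $\bc$. For $0\leq p\leq n$ let $X^p=U_\bc(Z^p)$, where $Z^p=Z(m)$ for $m_i=l_i(x_1,\dots,x_p,0,\dots,0)$. Then $X^{p-1}\leadsto X^p$ is a fine move along $x_p$. Let $\gamma_p:\nu X^{p-1}\to X^p$ be the corresponding morphism.

\begin{prop}\label{trace}
The composite $\gamma_n\cdots\gamma_1:\nu^nX^0\to X^n$ is not null-homotopic.
\end{prop}
\begin{proof}
The matrix $B=\left(\begin{smallmatrix}0&0\\1-\zeta&1\end{smallmatrix}\right)$ has trace $1$ and satisfies
\[
\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}B=\zeta B\begin{pmatrix}1&1\\0&\zeta\end{pmatrix}.
\]
Thus $Z^0B^{\otimes M}=\zeta B^{\otimes M}Z^n$, and $\phi_j=\zeta^{-c_j}B^{\otimes M}\otimes1_V$ defines a morphism $\phi:X^n\to X^0$. Its supertrace is
\[
{\rm str}(\phi)={\rm tr}(\phi_0)-{\rm tr}(\phi_1)=(\zeta^{-c_0}-\zeta^{-c_1})\dim V\neq0.
\]

We now forget the internal grading and use the $\Z/2$-graded complexes of $S$-linear maps between factorizations. Let $E$ be the endomorphism complex of $X^n$. Let $C_p$ be the complex $S\to S[x_p^{-1}]\sigma_p$, $1\mapsto\sigma_p$, so that $C=C_n\otimes\dots\otimes C_1$ is the \v Cech complex. The partial derivatives of $f$ act null-homotopically on $E$, and they have no common zero besides the origin. So $E$ becomes acyclic after inverting any $x_p$, and the projection $E\otimes C\to E$ is a quasi-isomorphism.

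The identity matrix, seen as a map $X^{p-1}\to X^p$, has boundary $x_p\gamma_p$. Therefore
\[
\gamma_p\otimes1+{\rm id}\otimes x_p^{-1}\sigma_p
\]
is a cycle in ${\rm Hom}_S(X^{p-1},X^p)\otimes C_p$. Composing these $n$ cycles with $\phi$ gives a cycle $z\in E\otimes C$. Its component in \v Cech degree $0$ is $\gamma_n\cdots\gamma_1\phi$, and its component in \v Cech degree $n$ is $\pm\phi/(x_1\cdots x_n)$.

If $\gamma_n\cdots\gamma_1$ were null-homotopic, then $z$ would be a boundary. The supertrace is a chain map $E\to S$, so ${\rm str}(\phi)/(x_1\cdots x_n)$ would vanish in ${\rm H}^n(C)$. This is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Let $\ba\leq\bb\leq\nu^n\ba$. Take the largest $p\leq n-2$ with $\nu^p\ba\leq\bb$, and put $\bb'=\nu^{-p}\bb$. We claim that $\bb'\leq\nu^2\ba$. This is clear if $p=n-2$. Otherwise $\nu\ba\not\leq\bb'$, so $b'_j\leq a_{j+1}-2$ for some $j$. Then $b_j'\leq a_{j+2}-2$ and $b'_{j+1}<b'_j+d\leq a_{j+3}-2$, which proves the claim.

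Define $\bc$ by $\nu\bc=\max(\ba,\nu^{-1}\bb')$. Then $\bc\leq\ba\leq\nu\bc\leq\bb'\leq\nu^2\bc$. With $q=p+1$ we get
\[
\bc\leq\ba\leq\nu\bc,\qquad\nu^q\bc\leq\bb\leq\nu^{q+1}\bc,\qquad1\leq q\leq n-1.
\]
Consider the product of Proposition \ref{trace} for this $\bc$. By Proposition \ref{fine}, its term $\gamma_n$ factors through some $W\in\F_\ba$, and its term $\nu^q\gamma_{n-q}$ factors through some $W'\in\F_\bb$. The part of the product going from $W'$ to $W$ cannot be null-homotopic. So $\sHom(W',W)\neq0$, and the long exact sequences of the extensions give $\sHom(U_\bb,U_\ba)\neq0$.
\end{proof}

\section{Pure matrix factorizations of a general form}
In this section $n\geq4$ and $d\geq3$. Let $M$ be the least odd integer with $M\geq\dim S_d+4$. We will prove:

\begin{thm}\label{bricks}
Every $f$ in a dense open subset of $S_d$ has a decomposition $f=\sum_{i=1}^Ml_i^d$ such that, for all $\ba$:
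\begin{enumerate}
\item every endomorphism of $U_\ba$ is a scalar;
\item there are linearly independent $\theta_1,\theta_2,\theta_3\in\Ext^1(U_\ba,U_\ba)$ with $\theta_1^2=0$.
\end{enumerate}
\end{thm}

\subsection*{An input from Nichols algebras}
On the free algebra $k\langle t_1,\dots,t_r\rangle$, define operators $D_i$ by $D_i(1)=0$ and $D_i(t_jP)=\delta_{ij}P+\zeta t_jD_i(P)$. The forms $P$ of positive degree $p$ that are killed by all products $D_{i_1}\cdots D_{i_p}$ span an ideal. The quotient $\mathfrak B$ is the Nichols algebra of the diagonal braiding all of whose entries equal $\zeta$. This braiding is of Cartan type, and its Cartan matrix has all off-diagonal entries equal to $2-d$.

Heckenberger \cite{Hec} proved that a Nichols algebra of Cartan type has infinitely many roots, hence infinite dimension, whenever its Cartan matrix is not of finite type. For $r,d\geq3$ our Dynkin diagram contains a triangle, so $\mathfrak B$ is infinite dimensional.

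\begin{lem}\label{nichols}
Let $Z$ be a square matrix of linear forms in $r\geq3$ variables, of positive size. The linear forms $m$ for which $m\cdot{\rm Id}=\alpha Z-\zeta Z\alpha$ for some constant matrix $\alpha$ form a proper subspace.
\end{lem}
\begin{proof}
Let $A_1,\dots,A_r$ be the coefficient matrices of $Z$. If the lemma fails, there are $\alpha_i$ with $\alpha_iA_j-\zeta A_j\alpha_i=\delta_{ij}$. Then for $P$ homogeneous of degree $p$,
\[
\alpha_iP(A)-\zeta^pP(A)\alpha_i=(D_iP)(A).
\]
Choose forms which are nonzero in $\mathfrak B$, in infinitely many distinct degrees all congruent modulo $d$. Their values at $A$ are linearly dependent. We obtain a relation $P(A)=0$, where the components of $P$ have congruent degrees and the top one, of degree $p$, is nonzero in $\mathfrak B$. The displayed formula gives $(D_{i_1}\cdots D_{i_p}P)(A)=0$ for all indices. But one of these is a nonzero scalar.
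\end{proof}

\subsection*{Commutants}
Write $[g,h]_j=gh-\zeta^jhg$ for $j\in\Z/d$. Let $C_j\subseteq\T_K$ be the space of those $g$ with $[g,\Gamma_i]_j=0$ for all $i$. It is spanned by monomials.

\begin{prop}\label{commutant}
For every $K\geq0$ there are linear forms $l_1,\dots,l_K$ in $r\geq3$ variables such that $Z=\sum l_i\Gamma_i$ has the following property. If $g\in\T_K$ and $c\in k^K$ satisfy
\[
[g,Z]_j=\sum c_il_i\Gamma_i,
\]
where $c=0$ unless $j=0$, then $c=0$ and $g\in C_j$.
\end{prop}
\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. Suppose that $Z$ has been found for $K$. Choose a linear form $m$ outside the subspaces given by Lemma \ref{nichols} for the actions of $Z$ on the finitely many simple $\T_K$-modules. Put $\Gamma=\Gamma_{K+1}$ and $Z_t=Z+tm\Gamma$. We show that $Z_t$ works for general $t\in k$.

Fix $j$ and decompose $\T_{K+1}=C_j\oplus C'\oplus C''$. Here $C'$ is spanned by the monomials $g$ with $[g,\Gamma_i]_j=0$ for all $i\leq K$ but $[g,\Gamma]_j\neq0$, and $C''$ is spanned by the remaining monomials outside $C_j$. For $g'\in C'$ we have $[g',Z_t]_j=tm[g',\Gamma]_j$. So it suffices that the linear map
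\[
\Phi_t(g',g'',c,c')=m[g',\Gamma]_j+[g'',Z_t]_j-\sum_{i\leq K}c_il_i\Gamma_i-c'm\Gamma
\]
be injective for general $t$. Here $g'\in C'$ and $g''\in C''$, and the scalars $c_i,c'$ are present only if $j=0$. Injectivity is an open condition, so we may check it at $t=0$.

Suppose that $\Phi_0(g',g'',c,c')=0$, and put $h=c'\Gamma-[g',\Gamma]_j$. Then
\begin{equation}\label{first}
[g'',Z]_j=mh+\sum c_il_i\Gamma_i.
\end{equation}
Grade $\T_{K+1}$ by the exponent of $\Gamma$ modulo $d$. If $j=0$ then $h$ has no component of exponent $0$. Indeed, a monomial of exponent $-1$ which commutes with $\Gamma_1,\dots,\Gamma_K$, and of course with itself, also commutes with $\Gamma$, so it is not in $C'$.

Suppose that $h$ has a nonzero component. Every monomial $u$ of $h$ satisfies $[u,\Gamma_i]_{j-1}=0$ for $i\leq K$. So this component equals $zu$, with $u$ a monomial and $z\neq0$ central in $\T_K$. Write the component of $g''$ of the same exponent as $\alpha u$, with $\alpha\in\T_K$. Then \eqref{first} gives
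\[
mz=\zeta^{j-1}(\alpha Z-\zeta Z\alpha).
\]
On some simple $\T_K$-module $z$ acts as a nonzero scalar, and this contradicts the choice of $m$. Hence $h=0$. The operator $[-,\Gamma]_j$ sends each monomial $g$ of $C'$ to a nonzero multiple of $g\Gamma$, and $1\notin C'$ when $j=0$. It follows that $g'=0$ and $c'=0$.

Finally write $g''=\sum_pg_p\Gamma^p$ with $g_p\in\T_K$. We have $[g_p\Gamma^p,Z]_j=\zeta^{-p}[g_p,Z]_{j+p}\Gamma^p$. By \eqref{first} and induction, $c=0$ and $[g_p,\Gamma_i]_{j+p}=0$ for all $p$ and all $i\leq K$. So $[g'',\Gamma_i]_j=0$ for $i\leq K$, which forces $g''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bricks}]
Let $l=(l_1,\dots,l_M)$ be linear forms and $Z=\sum l_i\Gamma_i$, acting on $V\otimes S$. For $c\in k^M$ with $c_1=0$, let $\delta_c(Z^e)$ be the derivative at $t=0$ of $(\sum(1+tc_i)l_i\Gamma_i)^e$. Call $l$ \emph{good} if, for every $0<e<d$, the only solutions of
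\begin{equation}\label{good}
g_0Z^e-Z^eg_1=\delta_c(Z^e),\qquad g_0,g_1\in\End_k(V),
\end{equation}
have $c=0$ and $g_0=g_1$ scalar. This says that a linear map has its smallest possible kernel, so it is an open condition on $l$.

We exhibit a good tuple. Take $l_1=x_1$, and let $l_2,\dots,l_M$ be given by Proposition \ref{commutant} in the variables $x_2,\dots,x_n$. Put $w=\sum_{i\geq2}l_i\Gamma_1^{-1}\Gamma_i$. Then
\[
Z^e=\Gamma_1^e\big(x_1^e+\kappa x_1^{e-1}w+\text{lower powers of }x_1\big),
\]
where $\kappa=1+\zeta^{-1}+\dots+\zeta^{1-e}\neq0$. The coefficients of $x_1^e$ and $x_1^{e-1}$ in \eqref{good} give
\[
g_0\Gamma_1^e=\Gamma_1^eg_1,\qquad g_1w-wg_1=\sum_{i\geq2}c_il_i\Gamma_1^{-1}\Gamma_i.
\]
By Lemma \ref{clifford}(2) and Proposition \ref{commutant}, $c=0$ and $g_1$ is a scalar. So the tuple is good.

The map $l\mapsto\sum l_i^d$ is onto $S_d$. Hence every $f$ in a dense open set is smooth and has a good decomposition. For such a decomposition, (1) is the case $c=0$ of \eqref{good}.

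For (2), the vectors $c$ with $c_1=0$ and $\sum c_il_i^d=0$ form a space of dimension at least $M-1-\dim S_d\geq3$. For such a $c$, the forms $(1+dtc_i)^{1/d}l_i$ decompose $f$ over $k[[t]]$. They give a deformation $\partial+t\theta_c+t^2\theta'_c+\cdots$ of $U_\ba$ whose square is $f$. The coefficients of $t$ and $t^2$ in the square show that $\theta_c$ defines a class in $\Ext^1(U_\ba,U_\ba)$ and that this class has square zero. The map $c\mapsto\theta_c$ is linear. A null-homotopy of $\theta_c$ is a solution of \eqref{good}, so the map is injective.
\end{proof}

\section{Betti tables of indecomposable matrix factorizations}
We keep the assumptions $n\geq4$ and $d\geq3$.

\subsection*{The inequalities}
\begin{prop}\label{necessary}
Let $f$ be smooth, and let $X$ be indecomposable with degree sequences $\ba^1\leq\dots\leq\ba^s$. Then $\ba^{i+1}\leq\tau^{-1}\ba^i$ for all $i<s$.
\end{prop}
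\begin{proof}
Suppose first that $a^{i+1}_j<a^i_{j+1}$ for all $j$. Since $a^i_{j+n-1}-a^i_{j+1}\geq d+(n-4)\geq n-1$, we get $a_j^{i+1}\leq a^i_{j+n-1}-n$, as required.

Otherwise $a^i_{j+1}\leq a^{i+1}_j$ for some $j$. Then $\partial_j$ maps the first $i$ generators of $X_{j+1}$ into the span of the first $i$ generators of $X_j$. So $\partial_j$ is block triangular, and so is $\partial_{j+1}=f\partial_j^{-1}$. Thus $X$ is an extension of a factorization $X''$ with degree sequences $\ba^{i+1},\dots,\ba^s$ by a factorization $X'$ with degree sequences $\ba^1,\dots,\ba^i$. The extension does not split, so \eqref{serre} provides a nonzero morphism $\tau^{-1}X'\to X''$. By \eqref{component} all of its components are nonzero. Hence for every $j$, the largest degree of a generator of $(\tau^{-1}X')_j$ is at least the smallest degree of a generator of $X''_j$. This is the desired inequality.
\end{proof}

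\begin{cor}\label{pairs}
Let $f$ be any smooth form and let $\ba<\bb$. There is an indecomposable with Betti table $\mu\pi(\ba)+\mu'\pi(\bb)$ for some $\mu,\mu'>0$ if and only if $\bb\leq\tau^{-1}\ba$.
\end{cor}
\begin{proof}
If $\bb\leq\tau^{-1}\ba$, Theorem \ref{nonvanishing} gives a nonsplit extension of $U_\bb$ by $U_\ba$. It is reduced, since $a_j<b_{j+1}$. By \eqref{component} there is no nonzero morphism $U_\ba\to U_\bb$, so every endomorphism of the extension preserves $U_\ba$. The extension is therefore a direct sum of extensions with indecomposable middle terms. One of these does not split, and it involves both types. The converse is Proposition \ref{necessary}.
\end{proof}

\subsection*{Tree factorizations}
From here on $f$ and its decomposition are as in Theorem \ref{bricks}. By a \emph{tree} we mean a finite oriented tree in which every vertex is a source or a sink, with edges coloured by $1,2,3$ so that adjacent edges have different colours.

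Let $U=U_\ba$, and fix morphisms $U\to U[1]$ representing $\theta_1,\theta_2,\theta_3$. For a tree $T$, let $U(T)$ have one copy of $U$ for each vertex. Its differential is that of the direct sum, plus a component $\theta_c$ along each edge of colour $c$. No two edges are composable, so $U(T)$ is a matrix factorization, pure of type $\ba$. A subtree with no outgoing edges gives a subfactorization, and a subtree with no incoming edges gives a quotient.

\begin{lem}\label{tree}
If $T$ has at least one edge, then $U(T)$ is indecomposable.
\end{lem}
\begin{proof}
The tree defines a representation $R=(A_1,A_2,A_3:R^+\to R^-)$ of the $3$-Kronecker quiver, where $R^+$ and $R^-$ are spanned by the sources and the sinks. It is the push-down of a thin indecomposable representation of the universal cover. The covering group is free, so $R$ is indecomposable \cite[Lemma 3.5]{Gab}. In particular $\bigcap\ker A_c=0$.

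Let $g$ be an endomorphism of $U(T)$. Its component $U\otimes R^-\to U\otimes R^+$ is a morphism, so it equals $1\otimes B$ by Theorem \ref{bricks}(1). Since $g$ commutes with the differential, $\sum\theta_c\otimes A_cB$ is null-homotopic. The $\theta_c$ are independent, so $A_cB=0$ for all $c$, and $B=0$. Thus $g$ induces endomorphisms $1\otimes g^\pm$ of $U\otimes R^\pm$, and the same argument shows that $(g^+,g^-)$ is an endomorphism of $R$. We obtain an algebra map $\End(U(T))\to\End(R)$ whose kernel has square zero. So $U(T)$ has no nontrivial idempotents.
\end{proof}

A class in $\Ext^1(U_\bb,U_\ba)$ may vanish once $U_\ba$ or $U_\bb$ is extended. The next lemma shows how to keep it alive. Let $G_p$ and $H_p$ be the trees on the first $p$ vertices of the paths
\[
G:\ v_1\leftarrow v_2\to v_3\leftarrow\cdots,\qquad\qquad H:\ v_1\to v_2\leftarrow v_3\to\cdots,
\]
with edges coloured $1,2,1,2,\dots$.

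\begin{lem}\label{link}
Let $U=U_\ba$ and $U'=U_\bb$, with $\Ext^1(U',U)\neq0$. There are pairs
\begin{align*}
(L,\widetilde L)&\in\{(G_1,G_3),(G_3,G_5),(H_2,H_4),(H_4,H_6)\},\\
(Q,\widetilde Q)&\in\{(H_1,H_3),(G_2,G_4)\}
\end{align*}
and a class $\xi\in\Ext^1(U'(Q),U(L))$ with nonzero image in $\Ext^1(U'(\widetilde Q),U(\widetilde L))$.
\end{lem}
\begin{proof}
Note that $U(L)$ is a subfactorization of $U(\widetilde L)$ and that $U'(Q)$ is a quotient of $U'(\widetilde Q)$, so the statement makes sense. Let $0\neq\eta\in\Ext^1(U',U)$. We first find $L_1\subset L_2\subset L_3$ and $\xi_1\in\Ext^1(U',U(L_1))$ with nonzero image in $\Ext^1(U',U(L_3))$.
\begin{enumerate}[i.]
\item If $\eta\notin\theta_1\circ\sHom(U',U)$, take $(G_1,G_3,G_5)$ and $\xi_1=\eta$. By the long exact sequence, $\eta$ stays nonzero in the quotient $U(G_2)$ of $U(G_5)$.
\item Otherwise $\theta_1\eta=0$, since $\theta_1^2=0$. So $\eta$ lifts to some $\xi_1\in\Ext^1(U',U(H_2))$. Take $(H_2,H_4,H_6)$. In the quotient $U(H_1)$ of $U(H_6)$, the class $\xi_1$ becomes $\eta$.
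\end{enumerate}
Let $\xi_2,\xi_3$ be the images of $\xi_1$ for $L_2,L_3$. We now repeat the argument in the first variable, writing $\theta_1'$ for the first self-extension of $U'$.
\begin{enumerate}[i.]
\item If $\xi_2\notin\sHom(U',U(L_2))\circ\theta'_1$, take $(L,\widetilde L)=(L_1,L_2)$, $(Q,\widetilde Q)=(H_1,H_3)$ and $\xi=\xi_1$. The image of $\xi$ is nonzero, as it is nonzero on the subfactorization $U'(H_2)$ of $U'(H_3)$.
\item Otherwise $\xi_2\theta_1'=0$, so $\xi_2$ extends to a class $\xi\in\Ext^1(U'(G_2),U(L_2))$. Take $(L,\widetilde L)=(L_2,L_3)$ and $(Q,\widetilde Q)=(G_2,G_4)$. On the subfactorization $U'(G_1)$ of $U'(G_4)$, the image of $\xi$ is $\xi_3\neq0$.\qedhere
\end{enumerate}
\end{proof}

\subsection*{The classification}
The next result completes the proof of the main theorem, with $N=12\,d^{(M-1)/2}$.

\begin{thm}\label{sufficient}
Let $\ba^1<\dots<\ba^m$ satisfy $\ba^{t+1}\leq\tau^{-1}\ba^t$ for $t<m$, and let $\mu_1,\dots,\mu_m\geq12$ be integers. Then $d^{(M-1)/2}\sum_t\mu_t\pi(\ba^t)$ is the Betti table of an indecomposable graded matrix factorization of $f$.
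\end{thm}
\begin{proof}
Write $U^t=U_{\ba^t}$. By Theorem \ref{nonvanishing}, $\Ext^1(U^{t+1},U^t)\neq0$ for $t<m$. Lemma \ref{link} gives pairs $(L_t,\widetilde L_t)$ and $(Q_{t+1},\widetilde Q_{t+1})$, and a morphism $\xi_t:U^{t+1}(Q_{t+1})\to U^t(L_t)[1]$. Choose the two missing pairs $(L_m,\widetilde L_m)$ and $(Q_1,\widetilde Q_1)$ arbitrarily from the lists in the lemma.

The next to last vertex of $\widetilde L_t$ is a source $v\notin L_t$. The next to last vertex of $\widetilde Q_t$ is a sink $v'\notin Q_t$. Join disjoint copies of $\widetilde L_t$ and $\widetilde Q_t$ by a path
\[
v\to w_1\leftarrow w_2\to\cdots\leftarrow w_{2p}\to v',\qquad p\geq1,
\]
coloured $3,1,3,\dots,1,3$. If needed for parity, attach one more source to $w_1$ by an edge of colour $2$. Since $\widetilde L_t$ and $\widetilde Q_t$ have at most $10$ vertices together, we can obtain in this way a tree $T_t$ with exactly $\mu_t$ vertices. Put $P_t=U^t(T_t)$, which is indecomposable by Lemma \ref{tree}. By construction:
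\begin{itemize}
\item $U^t(L_t)$ and $U^t(\widetilde Q_t)$ are subfactorizations of $P_t$;
\item $U^t(\widetilde L_t)$ and $U^t(Q_t)$ are quotients of $P_t$;
\item the composite $U^t(L_t)\to P_t\to U^t(Q_t)$ is zero.
\end{itemize}
Let $\eta_t$ be the composite
\[
P_{t+1}\to U^{t+1}(Q_{t+1})\xrightarrow{\ \xi_t\ }U^t(L_t)[1]\to P_t[1].
\]
Pulling $\eta_t$ back to $U^{t+1}(\widetilde Q_{t+1})$ and pushing it to $U^t(\widetilde L_t)$ gives the nonzero class of Lemma \ref{link}. So $\eta_t\neq0$ in $\Ext^1(P_{t+1},P_t)$. On the other hand $\eta_{t-1}\eta_t=0$ as a map, by the third property. Hence
\[
X=\bigoplus_tP_t,\qquad\partial_X=\bigoplus_t\partial_{P_t}+\sum_t\eta_t
\]
is a matrix factorization of $f$. It is reduced since $a^t_j<a^{t+1}_{j+1}$, and it has the stated Betti table.

It remains to see that $X$ is indecomposable. Let $X_{\leq t}$ be the subfactorization on $P_1,\dots,P_t$. For some $j$ we have $a^t_j<a^{t+1}_j$, so the $j$-th component of any morphism $X_{\leq t}\to X/X_{\leq t}$ vanishes. By \eqref{component}, every endomorphism of $X$ preserves the filtration. An idempotent $g$ then acts on each $P_t$ as $0$ or $1$. If it acted differently on $P_t$ and $P_{t+1}$, it would split the extension $X_{\leq t+1}/X_{\leq t-1}$, whose class is $\eta_t\neq0$. So $g$ or $1-g$ is nilpotent, and therefore zero.
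\end{proof}

Writing a degree sequence as $(a_0,a_1)$, the bound takes the following form in three familiar cases.
\[
\begin{tabular}{|c|c|c|}
\hline
hypersurface&$(n,d)$&$\tau^{-1}(a_0,a_1)$\\
\hline
cubic surface&$(4,3)$&$(a_1-1,\ a_0+2)$\\
quartic surface&$(4,4)$&$(a_1,\ a_0+4)$\\
quintic threefold&$(5,5)$&$(a_0+5,\ a_1+5)$\\
\hline
\end{tabular}
\]
For example, on a general quintic threefold a table is realized by an indecomposable, up to a multiple, exactly when neither the degrees of its generators nor those of its relations ever jump by more than $5$.

\begin{rem}
Let $n=3$ and $d\geq4$. The Cartan matrix used in Lemma \ref{nichols} is not of finite type for $r=2$ either. So Theorems \ref{bricks} and \ref{sufficient} hold for a general plane curve of degree $d$, with the same proofs. The inequalities are then no longer necessary. The ideal of a point on the curve has generators in degrees $1,1$ and relations in degrees $2,d$, and this jump of $d-2$ exceeds the bound $d-3$ by one.
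\end{rem}

\begin{thebibliography}{99}
\bibitem{AR} M. Auslander and I. Reiten, \emph{Almost split sequences for $\Z$-graded rings}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem{BH} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989.
\bibitem{BEKS} C. Berkesch, D. Erman, M. Kummini and S. V Sam, \emph{Poset structures in Boij-S\"oderberg theory}, Int. Math. Res. Not. (2012); arXiv:1010.2663.
\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen-Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).
\bibitem{CH} M. Casanellas and R. Hartshorne, \emph{ACM bundles on cubic surfaces}, J. Eur. Math. Soc. 13 (2011).
\bibitem{Chi} L. N. Childs, \emph{Linearizing of $n$-ic forms and generalized Clifford algebras}, Linear and Multilinear Algebra 5 (1978).
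\bibitem{DS} H. Dao and I. Shipman, \emph{Representation schemes and rigid maximal Cohen-Macaulay modules}, Selecta Math. 23 (2017).
\bibitem{EEL} L. Ein, D. Erman and R. Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. 3 (2016).
\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. 190 (2012).
\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).
\bibitem{FPL} D. Faenzi and J. Pons-Llopis, \emph{The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).
\bibitem{Gab} P. Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. 903, Springer, 1981.
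\bibitem{Gel} V. G\'elinas, \emph{Betti tables for indecomposable matrix factorizations of $XY(X-Y)(X-\lambda Y)$}, arXiv:1712.07043.
\bibitem{Hec} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006); Section 6 of arXiv:math/0411477.
\bibitem{MRR} N. Mohan Kumar, A. P. Rao and G. V. Ravindra, \emph{Arithmetically Cohen-Macaulay bundles on hypersurfaces}, Comment. Math. Helv. 82 (2007).
\bibitem{Mur} D. Murfet, \emph{Residues and duality for singularity categories of isolated Gorenstein singularities}, Compos. Math. 149 (2013).
\bibitem{Pav} A. Pavlov, \emph{Betti tables of MCM modules over the cone of a plane cubic}, Math. Z. 297 (2021).
\end{thebibliography}

\end{document}
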